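\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}

\title{The Typical Phase Transition in Khovanskii's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a finite set $A\subset\Z^d$, Khovanskii proved that $|hA|$ is a polynomial in $h$ once $h$ passes a certain phase transition. When $|A|=d+2$ the transition occurs near the normalized volume $V$ of the convex hull of $A$, and this is conjectured to be the worst case. We determine where it occurs for almost all sets of any larger fixed size. If $|A|=d+1+c$ with $c\ge2$, then the phase transition divided by $V^{1/c}$ has a continuous limit law. The Khovanskii polynomial and the growth of $|hA|$ before the transition also have scaling limits. For $c\geq3$ we find the order of magnitude of the number of exceptional sets in general position at every scale from $V^{1/c}$ up to a constant multiple of $V$. The main tool is a new effective bound for individual sets, which also governs the structure of $hA$ and the regularity of the associated toric variety.
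\end{abstract}

\section{Introduction}

Let $A\subset\Z^d$ be finite, and let $hA$ be the set of all sums of $h$ elements of $A$. Nothing is lost by assuming that $A-A$ generates $\Z^d$, and we always do so. We write $\Delta_A$ for the convex hull of $A$, and
\[
n:=|A|,\qquad c:=n-d-1,\qquad V=V(A):=d!\,\vol(\Delta_A).
\]

\begin{theorem}[Khovanskii \cite{Kh}]
There is a polynomial $p_A$ with leading term $Vh^d/d!$ such that
\begin{equation}\label{eq:size}
|hA|=p_A(h)
\end{equation}
for all sufficiently large $h$.
\end{theorem}

The \emph{phase transition} $N(A)$ is the least integer $N\ge0$ such that \eqref{eq:size} holds for every $h\ge N$. The set $hA$ eventually stabilizes as well. For a vertex $v$ of $\Delta_A$, let $T_v:=\bigcup_k k(A-v)$ be the tangent cone at $v$, and let $\sigma_v(z)$ be the rational function $\sum_{a\in T_v}z^a$. For large $h$ we have
\begin{align}
hA&=\bigcap_v\,(hv+T_v),\label{eq:str}\\
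\sum_{a\in hA}z^a&=\sum_v z^{hv}\sigma_v(z).\label{eq:brion}
\end{align}
The first identity is due to Granville and Shakan \cite{GS}. The second is a Brion-type formula, which Curran and Goldmakher \cite{CG} proved for $d=1$ and proposed in higher dimensions; see Proposition \ref{prop:thresholds} below. Let $N^*(A)\geq N(A)$ be the point from which all three of \eqref{eq:size}, \eqref{eq:str} and \eqref{eq:brion} hold.

Work on these thresholds has concentrated on the worst case. For $d=1$ there are sharp results of Granville and Walker \cite{GW}. Curran and Goldmakher gave bounds linear in $V$ for \eqref{eq:size} and \eqref{eq:str} when $\Delta_A$ is a simplex, and found that $N(A)=\max(0,V-d-1)$ when $c=1$. Granville, Shakan and Walker \cite{GShW} obtained effective bounds for all sets, and Granville, Smith and Walker \cite{GSmW} improved them, showing in particular that $N(A)\le n^2V$. The bounds conjectured in \cite{CG,GSmW} have size about $V$. They are closely related to the toric case of the Eisenbud--Goto conjecture \cite{EG}, which is discussed in \cite{CH}.

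Even a proof of those conjectures would not say where the transition lies for a given set, or for most sets. Nor would it say how large the lower coefficients of $p_A$ usually are. These are the questions we take up.

Fix $d\geq 1$ and $c\ge2$. Let $\A(X)$ be the collection of labelled sets $A=\{a_1,\dots,a_n\}\subset\Z^d$ with $V(A)\le X$, counted up to affine automorphisms of $\Z^d$. Let $\G(X)\subset\A(X)$ consist of the sets in \emph{general position}, meaning that no $d+1$ of their points lie on a hyperplane. We shall see that $|\A(X)|$ and $|\G(X)|$ are asymptotic to the same positive multiple of $X^{n-1}$. All implied constants may depend on $c$ and $d$.

\begin{theorem}\label{thm:limit}
Choose $A$ uniformly from $\A(X)$. As $X\to\infty$, the ratio
\[
N(A)/V(A)^{1/c}
\]
converges in distribution to a random variable $\xi$, which has no atoms and is bounded below by a positive constant. Moreover $N^*(A)=N(A)$ with probability tending to $1$.
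\end{theorem}

\begin{rmk}
Every set satisfies $N(A)+1\gg V^{1/c}$ (Lemma \ref{lem:lower}). So, up to a factor bounded in probability, a typical set stabilizes as early as any set of its size and volume can. Already for $d+3$ points the typical transition drops from $V$ to $\sqrt V$.
\end{rmk}

The same scale governs the polynomial, and the growth of $|hA|$ before the polynomial takes over.

\begin{theorem}\label{thm:poly}
Choose $A$ uniformly from $\A(X)$, and write $p_A(h)=\sum_{j=0}^d\kappa_j(A)h^{d-j}$. There is a random continuous piecewise polynomial function $\Phi$ on $[0,\infty)$, whose last breakpoint is $\xi$, such that for every $s\ge0$
\[
\frac{\bigl|\lfloor sV^{1/c}\rfloor A\bigr|}{V^{(n-1)/c}}\longrightarrow\Phi(s)
\qquad\text{and}\qquad
\frac{\kappa_j(A)}{V^{1+j/c}}\longrightarrow\phi_j\quad(0\le j\le d)
\]
jointly in distribution. Here the $\phi_j$ are defined by $\Phi(s)=\sum_j\phi_js^{d-j}$ for $s\ge\xi$.
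\end{theorem}

Both $\xi$ and $\Phi$ are given explicitly, in \eqref{eq:xi} below, in terms of a random lattice. Our next result covers the whole range between the typical case and the worst case.

\begin{theorem}\label{thm:tail}
Let $c\ge3$. There is a constant $\delta>0$ such that, uniformly for $X^{1/c}\le H\le\delta X$,
\[
\#\{A\in\G(X):N^*(A)\ge H\}\asymp X^{n-1}\Bigl(\frac{X}{H^c}\Bigr)^{1/(c-1)} .
\]
The upper bound holds for all $H\ge X^{1/c}\geq 1$. When $c=2$ the same statements hold with an extra factor $\log(2H^2/X)$ in the upper bound.
\end{theorem}

Thus the sets in general position whose transition is as late as $\delta X$ form a proportion of about $1/X$ of all sets.

\begin{cor}\label{cor:mean}
For $0<s<c/(c-1)$, the average of $N(A)^s$ over $\G(X)$ is asymptotic to a positive multiple of $X^{s/c}$. If $c\ge3$, then $\mathbb P(\xi\ge\tau)\asymp\tau^{-c/(c-1)}$ for $\tau\ge1$, so $\xi$ has finite mean and infinite variance.
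\end{cor}

All of this rests on a bound for individual sets. Given $d+1$ affinely independent points $S\subset A$, the lattice generated by $S-S$ has index $V_S:=d!\vol(\Delta_S)$ in $\Z^d$. Let $\rho_S$ be the least $k$ for which $kA$ meets every coset of this lattice.

\begin{theorem}\label{thm:effective}
If $A\subset\Z^d$ is in general position and $c\geq1$, then
\[
N^*(A)\le 4c^3\,V\max_S\frac{\rho_S+c}{V_S},
\]
where $S$ runs over the subsets of $A$ of size $d+1$.
\end{theorem}

The pigeonhole principle gives $\rho_S<V_S$, and with it a bound linear in $V$. But $\rho_S$ is the diameter of a Cayley digraph with $V_S$ vertices and $c$ generators, so one expects $\rho_S\approx V_S^{1/c}$. The idea behind the theorem is the following. A late transition produces a long polytope in the space of linear relations of $A$ with no lattice point in its interior. We project this polytope onto the $c$ coordinates that vary least on it. The projection turns out to contain a large box, and the size of that box is limited by $\rho_S$ for the complementary simplex $S$.

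Several of our ingredients have a history. The use of the groups $\Z^d/\langle S-S\rangle$ goes back to Gomory \cite{Go}, and is central to \cite{CG}. The cells of section \ref{sec:formula} form Scarf's complex \cite{BHS}. Its connection with generating functions is due to Peeva and Sturmfels \cite{PS} and to Scarf and Woods \cite{SW}, and its stability under perturbation to B\'ar\'any and Scarf \cite{BS}. Equidistribution of primitive lattices originates with Schmidt \cite{Sch}; see also \cite{HK}.

The closest relatives of our statistical results are Marklof's limit law for Frobenius numbers \cite{Ma}, its analogue for circulant graphs \cite{MS}, and the average bounds of Aliev and Henk for knapsack problems \cite{AH}. For Frobenius numbers the tail exponent equals the rank of the underlying lattice \cite{St}. Here the rank is $c$ but the exponent is $c/(c-1)$. The heavier tail comes from sets with a point close to a facet of their convex hull.

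In section \ref{sec:formula} we reduce all three thresholds to a single lattice invariant, and in section \ref{sec:effective} we bound that invariant. Section \ref{sec:tail} proves Theorem \ref{thm:tail}, and section \ref{sec:limit} proves the limit laws. Section \ref{sec:end} gives the application to toric varieties and describes what remains open.

\section{Warm up: an exact formula for $|hA|$}\label{sec:formula}

We take $\N$ to contain $0$. As in \cite{CG}, let $\widetilde a=(a,1)$ be the lift of $a$, and let $\C_A\subset\Z^{d+1}$ be the semigroup generated by the lifts of $A$. Its points of height $h$ form a copy of $hA$. The map
\[
\pi:\Z^n\to\Z^{d+1},\qquad \pi(y)=\sum_i y_i\widetilde a_i,
\]
is surjective, and $\C_A=\pi(\N^n)$. Put $\hgt(y)=y_1+\dots+y_n$ and $\R^n_0=\{y\in\R^n:\hgt(y)=0\}$. The \emph{relation lattice} $L_A:=\ker\pi$ is a lattice of rank $c$ in $\R_0^n$. For vectors, the symbols $\le$ and $<$ mean that the inequality holds in every coordinate. Thus
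\begin{equation}\label{eq:member}
\pi(y)\in\C_A\iff x\le y\text{ for some }x\in L_A .
\end{equation}
By the Hilbert--Serre theorem,
\[
\C_A(z,t):=\sum_{(a,h)\in\C_A}z^at^h=\frac{K_A(z,t)}{\prod_{i}(1-z^{a_i}t)},
\]
where $K_A$ is a polynomial in $t$ whose coefficients are Laurent polynomials in $z$.

\begin{defn}
Let $L\subset\R_0^n$ be any lattice of rank $c$. For a finite nonempty $F\subset L$, let $w_F$ be the coordinatewise maximum of $F$, and put $\deg F:=\hgt(w_F)$. We call $F$ a \emph{cell} if no $x\in L$ satisfies $x<w_F$. Let $\F(L)$ be the set of cells modulo translation by $L$, and put
\[
D(L):=\sup\{\deg F: F\text{ is a cell}\}.
\]
\end{defn}

If $x\in L$ and $x\le w_F$, then $w_F-x$ is a nonnegative vector with coordinate sum $\deg F$. Any two such $x$ are therefore within distance $\deg F$ in the supremum norm. In particular, $\F(L)$ is finite whenever $D(L)$ is.

\begin{prop}[cf.\ \cite{PS,SW}]\label{prop:formula}
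If $D(L_A)<\infty$, then
\[
K_A(z,t)=\sum_{F\in\F(L_A)}(-1)^{|F|-1}(z,t)^{\pi(w_F)}.
\]
Consequently, for every $h\ge0$,
\begin{equation}\label{eq:exact}
|hA|=\sum_{\substack{F\in\F(L_A)\\ \deg F\le h}}(-1)^{|F|-1}\binom{h-\deg F+n-1}{n-1}.
\end{equation}
\end{prop}

\begin{proof}
Fix $y\in\Z^n$. By \eqref{eq:member}, the indicator of $\pi(y)\in\C_A$ is $\sum(-1)^{|F|-1}$, summed over the nonempty subsets $F$ of the finite set $\{x\in L_A:x\le y\}$. Group these subsets by the value of $w=w_F$. If some $x\in L_A$ has $x<w$, then adding or removing this $x$ preserves $w_F$ and changes the sign, so the group contributes nothing. Only the cells with $w_F\le y$ remain. Via $u=y-w_F$, they correspond to the pairs consisting of a class $F\in\F(L_A)$ and a vector $u\in\N^n$ with $\pi(w_F)+\pi(u)=\pi(y)$. This proves the first formula, and the second follows on setting $z=(1,\dots,1)$.
\end{proof}

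For example, suppose that $c=1$ and $A$ is in general position. Then $L_A=\Z x$, the cells are the translates of $\{0\}$ and $\{0,x\}$, and \eqref{eq:exact} is the formula of \cite{CG} for $d+2$ points. For $A=\{(0,0),(-1,1),(1,2),(4,0)\}$ the generating relation is
\[
7(0,0)+4(1,2)=8(-1,1)+3(4,0)=(4,8).
\]
Hence $K_A=1-z_1^4z_2^8t^{11}$, which explains the monomial singled out at the end of \cite{CG}.

\begin{prop}\label{prop:thresholds}
Let $h\ge0$ be an integer.
\begin{enumerate}
\item[(a)] Identity \eqref{eq:size} holds if $h>\deg K_A(1,t)-n$, and fails if $h=\deg K_A(1,t)-n$.
\item[(b)] Identity \eqref{eq:brion} holds if $h>\deg_tK_A-n$, and fails if $h=\deg_tK_A-n$.
\item[(c)] Identity \eqref{eq:str} holds if $h>D(L_A)-n$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), divide $K_A(1,t)$ by $(1-t)^n$. The coefficients of the proper fraction are given by a polynomial in $h$ for all $h\ge0$. So the quotient is $\sum_h(|hA|-p_A(h))t^h$.

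For (b), take partial fractions in $t$ over $\Q(z)$:
\[
\C_A(z,t)=Q(t)+\sum_i\frac{\gamma_i(z)}{1-z^{a_i}t}.
\]
Here $Q$ has degree $\deg_tK_A-n$, or is zero if this number is negative. It is enough to identify the $\gamma_i$. Every $\widetilde a_i$ has a positive multiple that is a sum of lifted vertices, so the semigroup ring of $\C_A$ is a finite module over the subring generated by the vertices. Hence $\C_A(z,t)$ has a denominator involving only the vertices, and $\gamma_i=0$ unless $a_i$ is a vertex. If $a_i=v$ is a vertex, then
\[
(1-t)\,\C_A(z,z^{-v}t)=\sum_{a\in T_v}z^at^{k(a)},
\]
where $k(a)$ is the least $k$ with $a\in k(A-v)$. Take $z$ in the nonempty open set where $|z^{a-v}|<1$ for all $a\in A\setminus\{v\}$, and let $t\to1^-$. This gives $\gamma_i=\sigma_v$.

For (c), the left side of \eqref{eq:str} is always contained in the right side. Suppose $a$ lies only in the right side, and put $\beta=(a,h)\notin\C_A$. For each vertex $v$ we have $\beta+k\widetilde v\in\C_A$ for large $k$. Since a multiple of each $\widetilde a_i$ is a sum of lifted vertices, the same is true of $\beta+k\widetilde a_i$. So the set of $u\in\N^n$ with $\beta+\pi(u)\notin\C_A$ is finite and nonempty. A maximal element yields $y\in\Z^n$ with $\hgt(y)\ge h$, such that $\pi(y)\notin\C_A$ but $\pi(y+e_i)\in\C_A$ for all $i$.

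By \eqref{eq:member}, for each $i$ there is $x^{(i)}\in L_A$ with $x^{(i)}\le y+e_i$, and necessarily $x^{(i)}_i=y_i+1$. The set $F=\{x^{(1)},\dots,x^{(n)}\}$ has $w_F=y+(1,\dots,1)$. It is a cell, because no point of $L_A$ is $\le y$. Hence $D(L_A)\ge h+n$.
\end{proof}

Combining the two propositions gives the reduction we want.

\begin{cor}\label{cor:D}
If $D(L_A)<\infty$, then
\[
N(A)\le N^*(A)\le\max(0,D(L_A)-n+1).
\]
Both inequalities are equalities if only one class in $\F(L_A)$ has degree $D(L_A)$.
\end{cor}

We finish the section with the universal lower bound.

\begin{lemma}\label{lem:lower}
Every $A$ with $c\geq1$ satisfies $N(A)+1\gg V^{1/c}$.
\end{lemma}

\begin{proof}
Put $M=N(A)+1$. Taking the $d$-th difference of $p_A$ with step $M$ gives
\[
VM^d=\sum_{j=0}^d(-1)^{d-j}\binom dj\,|(j+1)MA|\le2^d\binom{(d+1)M+n-1}{n-1}\ll M^{d+c}.\qedhere
\]
\end{proof}

\section{Effective Khovanskii in general position: Proof of Theorem \ref{thm:effective}}\label{sec:effective}

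We will need our bound for real lattices too, so let $L\subset\R^n_0$ be any lattice of rank $c$, with real span $L_\R$. For a $c$-element set $B\subset\{1,\dots,n\}$, let $\Lambda_B$ be the projection of $L$ to $\R^B$. Let $V_B$ be the absolute value of the corresponding minor of a basis matrix of $L$. If $V_B\ne0$, then $\Lambda_B$ is a lattice of covolume $V_B$, and we write $R_B$ for its covering radius in the $\ell^1$ norm.

When $L=L_A$, put $S=\{a_i:i\notin B\}$. Then
\begin{equation}\label{eq:group}
\Z^B/\Lambda_B\;\cong\;\Z^{d+1}/\langle\widetilde a:a\in S\rangle\;\cong\;\Z^d/\langle S-S\rangle ,
\end{equation}
so $V_B=V_S$. For a general $L$, choose $n$ points of $\R^d$ whose space of affine dependences is $L_\R$. By duality of Pl\"ucker coordinates, the volumes of their simplices are proportional to the complementary minors of $L$. Scale the points so that the normalized volumes equal the $V_B$, and let $V=V(L)$ be the normalized volume of their convex hull. This function is continuous, homogeneous of degree $c$, and at least as large as every $V_B$. Also $V(L_A)=V(A)$. We say $L$ is in general position if no $V_B$ vanishes.

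Suppose $V_B\neq0$. For $i\in B$, let $f^{(i)}\in L_\R$ be the vector projecting to $e_i\in\R^B$. Write $B-i+k$ for $(B\setminus\{i\})\cup\{k\}$. Then
\begin{equation}\label{eq:cramer}
|f^{(i)}_k|=\frac{V_{B-i+k}}{V_B}\quad(k\notin B),\qquad\qquad\sum_{k=1}^n|f^{(i)}_k|\le\frac{2V}{V_B}.
\end{equation}
The first formula is Cramer's rule. The second holds because the $d+2$ simplices spanned by $d+2$ points cover their convex hull exactly twice, up to a null set.

\begin{prop}\label{prop:main}
If $L$ is in general position, then $D(L)\le2c^2(c+1)\,V\max_BR_B/V_B$.
\end{prop}

\begin{proof}
Let $F$ be a cell of degree $H>0$. Put $w=w_F$ and $P=\{x\in L_\R:x\le w\}$. The affine functions $s_k(x)=w_k-x_k$ are nonnegative on $P$ and sum to $H$, so $P$ is a polytope. Each $s_k$ vanishes at a point of $F\subset P$. Hence $M_k:=\max_Ps_k$ is the length of the range of $x_k$ on $P$, and $H\le\sum_kM_k$.

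Take any $B$. For $x,x'\in P$ we have $x-x'=\sum_{i\in B}(x_i-x_i')f^{(i)}$, and therefore $M_k\le\sum_{i\in B}M_i|f_k^{(i)}|$. Summing over $k$ and applying \eqref{eq:cramer}, we get
\begin{equation}\label{eq:anyB}
V_B\le\frac{2cV}{H}\max_{i\in B}M_i\qquad\text{for every }B.
\end{equation}

From now on let $B$ consist of $c$ indices for which $M_i$ is smallest. We claim that
\begin{equation}\label{eq:box}
|f_k^{(i)}|\le\frac{2c^2V}{HV_B}\,M_k\qquad\text{for all }i\in B\text{ and all }k.
\end{equation}
If $k\notin B$, then $M_k$ is the largest of the ranges indexed by $B-i+k$. So \eqref{eq:cramer} and \eqref{eq:anyB} give the stronger bound
\begin{equation}\label{eq:outside}
|f_k^{(i)}|\le\frac{2cV}{HV_B}\,M_k\qquad(k\notin B).
\end{equation}
If $k\in B\setminus\{i\}$, then $f^{(i)}_k=0$. This leaves $k=i$. Apply linear programming duality at a point where $s_i$ is maximal on $P$, followed by Carath\'eodory's theorem. We obtain numbers $\theta_j\ge0$, at most $c$ of them nonzero, such that
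\[
M_i-s_i=\sum_j\theta_js_j\qquad\text{identically on }L_\R .
\]
Evaluating at a point of $P$ where $s_j=M_j$ shows that $\theta_jM_j\le M_i$. Evaluating the linear parts at $f^{(i)}$, and using \eqref{eq:outside}, gives
\[
1\le1+\theta_i=-\sum_{j\notin B}\theta_jf_j^{(i)}\le\frac{2cV}{HV_B}\sum_{j\notin B}\theta_jM_j\le\frac{2c^2V}{HV_B}M_i .
\]
This completes the proof of \eqref{eq:box}. It also shows that every $M_k$ is positive.

Averaging maximizers of the $s_k$ now gives a point where all $s_k$ are positive, so $P$ has dimension $c$. Let $x^0$ be its centroid. The classical Minkowski--Radon inequality says that the centroid of a $c$-dimensional convex body is at least a fraction $1/(c+1)$ of the width away from each supporting hyperplane. Thus $s_k(x^0)\ge M_k/(c+1)$ for all $k$. Choose $x\in L$ with $\sum_{i\in B}|x_i-x_i^0|\le R_B$. By \eqref{eq:box},
\[
|x_k-x_k^0|\le\frac{2c^2VR_B}{HV_B}\,M_k\qquad\text{for all }k.
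\]
If $H>2c^2(c+1)VR_B/V_B$, it follows that $x<w$. This is impossible, since $F$ is a cell.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
By \eqref{eq:group}, every class of $\Z^B/\Lambda_B$ contains a vector of $\N^B$ with coordinate sum at most $\rho_S$. Every point of $\R^B$ is within $\ell^1$ distance $c/2$ of $\Z^B$. Hence $R_B\le\rho_S+c/2$. Now apply Proposition \ref{prop:main} and Corollary \ref{cor:D}.
\end{proof}

\section{Counting late phase transitions: Proof of Theorem \ref{thm:tail}}\label{sec:tail}

For the rest of the paper $c\ge2$ and $m:=n-1=c+d$. The map $A\mapsto L_A$ identifies labelled sets, up to affine automorphism, with the primitive rank $c$ sublattices of $\Z^n\cap\R^n_0$ that contain no vector $e_i-e_j$ with $i\neq j$. Its inverse sends $L$ to the images of $e_1,\dots,e_n$ in $\Z^n/L$. We count such lattices in two steps: first the lattices with a given projection $\Lambda_B$, and then the possible projections.

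\begin{lemma}\label{lem:fibre}
Fix $B$ and a sublattice $\Lambda\subset\Z^B$ of index $q\le X$. The number of rank $c$ lattices $L\subset\Z^n\cap\R_0^n$ with $V(L)\le X$ and $\Lambda_B=\Lambda$ is $\ll X^{m-1}q^{1-c}$.
\end{lemma}

\begin{proof}
Discard one coordinate outside $B$, since it is determined by the others. Then $L$ is the graph over $\Lambda$ of a $d\times c$ matrix $Z$, whose rows lie in the dual lattice $\Lambda^*$. Put $J(Z)=\det(I+Z^{\mathsf T}Z)^{1/2}$. All minors of $L$ are at most $X$, so $J(Z)\ll X/q$ by the Cauchy--Binet formula.

Adding to $Z$ a matrix with entries in $[0,1)$ moves its graph by a bounded linear map, and so multiplies $J(Z)$ by $O(1)$. Since $[\Lambda^*:\Z^B]=q$, the cubes $Z+[0,1)^{d\times c}$ cover each point at most $q^d$ times. The number of lattices is therefore at most $q^d\vol\{Z:J(Z)\ll X/q\}$. It suffices to prove that, for matrices with $j\geq1$ rows and for $T\ge1$,
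\[
\vol\{Z:J(Z)\le T\}\ll T^{c+j-1}.
\]
This is clear for $j=1$. Appending a row $r$ to $Z$ multiplies $J^2$ by $1+r(I+Z^{\mathsf T}Z)^{-1}r^{\mathsf T}$. So if $J(Z)=Y$, the permitted rows lie in an ellipsoid of volume $\ll Y(T/Y)^c$. Summing $Y^{c+j-1}\cdot Y(T/Y)^c$ over dyadic ranges of $Y$ in $[1,T]$ gives $O(T^{c+j})$, which completes the induction.
\end{proof}

\begin{lemma}\label{lem:base}
Let $W\ge1$ and $E>0$. There are $\ll W^c$ sublattices $\Lambda\subset\Z^c$ of index $q\le W$. The number of these with covering radius at least $q/E$ is $\ll E^cW$.
\end{lemma}

\begin{proof}
By Hermite normal form, the first count is $\sum_{q_1\cdots q_c\le W}q_2q_3^2\cdots q_c^{c-1}\ll W^c$. This bound is valid in every positive rank.

For the second count we use transference: the covering radius of $\Lambda$ times the length of a shortest nonzero vector $\omega\in\Lambda^*$ is $O(1)$ \cite{Ca}. The lattice $\Lambda_0=\Lambda\cap\omega^\perp$ then has covolume $q|\omega|\ll E$. Let $u\in\Z^c$ be a primitive vector parallel to $\omega$. The covolume of $\Z^c\cap u^\perp$ is $|u|$, so $\Lambda_0$ has index $g\ll E/|u|$ in it. By the first count in rank $c-1$, the number of choices for $\Lambda_0$ is
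\[
\ll\sum_{0<|u|\ll E}(E/|u|)^{c-1}\ll E^c .
\]
Given $\Lambda_0$, we have $\Lambda=\Lambda_0+\Z y$ with $1\le u\cdot y\le W/g$. For each value of $u\cdot y$ there are $g$ choices of $y$ modulo $\Lambda_0$. So there are at most $W$ choices for $\Lambda$.
\end{proof}

Together the lemmas show that $|\A(X)|\ll X^m$. They also give half of the theorem.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:tail}]
Put $E=X/H$. If $A\in\G(X)$ and $N^*(A)\ge H$, then Corollary \ref{cor:D} and Proposition \ref{prop:main} give a $B$ with $R_B\gg V_B/E$. Sort the sets by $B$ and by the power of two $W\le 2X$ with $W/2<V_B\le W$. By the two lemmas, their number is
\[
\ll X^{m-1}\sum_W\min\bigl(W,\;E^cW^{2-c}\bigr).
\]
The two terms in the minimum agree at $W=E^{c/(c-1)}$. The sum is therefore $\ll E^{c/(c-1)}$ if $c\ge3$, and $\ll E^2\log(2X/E^2)$ if $c=2$. Finally, $X^{m-1}E^{c/(c-1)}=X^m(X/H^c)^{1/(c-1)}$.
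\end{proof}

For the lower bound we build sets with a unimodular facet, one point at a low level above it, and $c$ points at high levels. We arrange that the lowest relation among these points uses the low point many times.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:tail}]
Let $\eta_0$ and $\eta$ be small positive constants, and put
\[
Y=\eta_0X,\qquad W=(\eta Y/H)^{c/(c-1)},\qquad M=2c(2W)^{1/c}.
\]
Since $H\ge X^{1/c}$, we have $2W<Y$. By taking $\delta$ small we may assume that $W$ is large. We must find $\gg WY^{m-1}$ sets.

\emph{Choosing the levels.} Consider tuples of distinct integers $g_0\in(W,2W]$ and $g_1,\dots,g_c\in(Y,2Y]$ with $\gcd(g_1,g_2)=1$. There are $\gg WY^c$ of them. Call a tuple \emph{bad} if there are integers $l_0$ and $l=(l_1,\dots,l_c)$ with
\begin{equation}\label{eq:bad}
g_0l_0+g_1l_1+\dots+g_cl_c=0,\qquad0<\|l\|_\infty\le M,\qquad|l_0|<H+n.
\end{equation}
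We may take $(l_0,l)$ to be primitive. Fix such a vector and put $e=\gcd(l_1,\dots,l_c)$. Then $e$ divides $g_0$, which leaves at most $2W/e$ values of $g_0$. For each of these, $(g_1,\dots,g_c)$ lies in a coset of $\Z^c\cap l^\perp$. This lattice has covolume $|l|/e$ and contains $c-1$ independent vectors of length $\ll M\ll Y$. So there are $\ll Y^{c-1}e/|l|$ possibilities. The number of bad tuples is therefore
\[
\ll HWY^{c-1}\sum_{0<\|l\|_\infty\le M}\frac1{|l|}\ll HWY^{c-1}M^{c-1}\ll\eta WY^c .
\]
For small $\eta$, there remain $\gg WY^c$ good tuples.

\emph{Choosing the points.} Fix a good tuple, and let
\[
A=A_0\cup\{b_0,\dots,b_c\},\qquad A_0=\{0,e_1,\dots,e_{d-1}\},\qquad b_i=(y_i,g_i)\in\Z^{d-1}\times\Z .
\]
We call the last coordinate of a point of $\Z^d$ its \emph{level}. Clearly $A-A$ generates $\Z^d$.

The determinant of any $d+1$ of the lifts is a nonzero polynomial in the $y_i$. To see this, start with the chosen points of $A_0$ and one chosen $b_i$, or with two of the $b_i$ if no point of $A_0$ is chosen. These points are affinely independent and occupy two levels. Each further point ranges over a horizontal hyperplane, so it can be placed outside the affine span of the earlier ones.

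The product of all these determinants has degree at most some constant $K\geq1$, so it cannot vanish on a whole grid with $K+1$ points per side. Hence for every $\theta\in g_1^{-1}\Z^{d-1}\cap[0,1)^{d-1}$ we can pick
\[
y_i\in\lfloor g_i\theta\rfloor+\{0,\dots,K\}^{d-1}
\]
so that $A$ is in general position. The shear $(y,g)\mapsto(y-g\theta,g)$ carries $A$ into $[-1,K]^{d-1}\times[0,2Y]$, so $V(A)\le X$ if $\eta_0$ is small. Two labelled sets of this form are equivalent only if they have the same tuple and the same $y_1$ modulo $g_1$. Each class thus arises $O(1)$ times, and we obtain $\gg WY^{c+d-1}=WY^{m-1}$ members of $\G(X)$.

\emph{Finding a late transition.} For $\beta=(a,h)\in\Z^{d+1}$, let $r(\beta)$ be the number of $u\in\N^n$ with $\pi(u)=\beta$. By the level of $\beta$ we mean the level of $a$. We have
\[
1-K_A(z,t)=\prod_i(1-z^{a_i}t)\sum_{r(\beta)\ge2}(r(\beta)-1)(z,t)^\beta .
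\]
Among all $\beta$ with $r(\beta)\ge2$, choose one of least level, and subject to that of least height. By minimality, the coefficient of $(z,t)^\beta$ on the right is $r(\beta)-1\ne0$. So $\deg_tK_A$ is at least the height of $\beta$.

By the pigeonhole principle, two distinct vectors $l\in\N^c$ with entries at most $g_0^{1/c}$ give the same value of $\sum_{i\geq1}g_il_i$ modulo $g_0$. Consider the two sums $\sum_{i\geq1}l_i\widetilde b_i$. Adding copies of $\widetilde b_0$ to the lower one equalizes their levels. The lifts of $A_0$ generate all vectors of level zero, so adding such lifts to both sums makes them equal. It follows that $\beta$ has level at most $2cYg_0^{1/c}\le MY$.

Now subtract two representations of $\beta$, and let $l_i$ be the resulting coefficient of $\widetilde b_i$. Then $\sum_{i\geq0} g_il_i=0$ and $\|l\|_\infty\le M$. Also $l\ne0$, since otherwise $l_0=0$ and the lifts of $A_0$ would be dependent. As the tuple is good, \eqref{eq:bad} forces $|l_0|\ge H+n$. Thus $\beta$ has height at least $H+n$, and $N^*(A)>H$ by Proposition \ref{prop:thresholds}(b).
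\end{proof}

\section{The limit laws: Proofs of Theorems \ref{thm:limit} and \ref{thm:poly}}\label{sec:limit}

A basis of a rank $c$ lattice in $\R_0^n$ is an $n\times c$ matrix whose rows $r_1,\dots,r_n$ sum to zero. We record it by its first $m$ rows. The space of all such lattices is then $\Omega/\mathrm{GL}_c(\Z)$, where $\Omega$ is the set of real $m\times c$ matrices of rank $c$. Lebesgue measure on $\Omega$ induces a measure $\mu$ on this quotient.

We first show that the rescaled relation lattices equidistribute, and then that the cells are locally constant almost everywhere. The first statement is a form of Schmidt's theorem \cite{Sch}. We include a proof, since our counting lemmas make it short.

\begin{prop}\label{prop:equi}
The set $\{L:V(L)\le1\}$ has finite positive measure. Let $\mathbf L$ be a random lattice drawn from it according to $\mu$. Then $|\A(X)|$ and $|\G(X)|$ are asymptotic to the same positive multiple of $X^m$. For $A$ uniform in $\A(X)$, the lattice $X^{-1/c}L_A$ converges in distribution to $\mathbf L$.
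\end{prop}

\begin{proof}
An integer matrix spans a primitive lattice of rank $c$ exactly when it has rank $c$ modulo every prime $p$. For a single prime, this has probability $\prod_{j=d+1}^m(1-p^{-j})$. To handle all primes we use Ekedahl's sieve \cite{Ek}, \cite[Lemma 5.1]{Po}: for two integer polynomials that are coprime over $\Q$, the upper density of the points at which their values share a prime factor greater than $T$ tends to zero as $T\to\infty$. Apply it to two distinct maximal minors. For any compact box $U\subset\Omega$, the number of primitive matrices in $X^{1/c}U$ is then
\[
(\kappa\vol(U)+o(1))X^m,\qquad\kappa=\prod_{j=d+1}^m\zeta(j)^{-1}.
\]
The lattices not in general position form a closed null set, which includes all those containing a nonzero multiple of some $e_i-e_j$. The set $\{V=1\}$ is null by homogeneity. Hence the measures
\[
X^{-m}\sum_{A\in\A(X)}\delta_{X^{-1/c}L_A}
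\]
converge vaguely to the restriction of $\kappa\mu$ to $\{V\le1\}$. The same holds with $\G(X)$ in place of $\A(X)$. These measures have bounded mass, so it remains only to prove that they are tight.

For $0<\eta<1$, let $\mathcal K_\eta$ be the set of lattices with $V\le1$ for which some $B$ has $V_B\ge\eta$ and $R_B\le1/\eta$. This set is relatively compact. Indeed, $\Lambda_B$ has a bounded basis and covolume at least $\eta$, and the vectors $f^{(i)}$ are bounded by \eqref{eq:cramer}.

Suppose $A\in\A(X)$ and $X^{-1/c}L_A\notin\mathcal K_\eta$, and take any $B$ with $V_B\ne0$. Either $V_B<\eta X$, or else $V_B\geq\eta X$ and $R_B\ge V_B/E$ with $E=\eta X^{1-1/c}$. By Lemmas \ref{lem:fibre} and \ref{lem:base}, the number of such $A$ is
\[
\ll\eta X^m+X^{m-1}\sum_{\substack{\eta X\le W\le2X\\ W\text{ a power of }2}}E^cW^{2-c}\ll\bigl(\eta+\eta^2\log(2/\eta)\bigr)X^m .
\]
This proves tightness.
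\end{proof}

\begin{lemma}[cf.\ \cite{BS}]\label{lem:stable}
Almost every matrix in $\Omega$ has a neighborhood with the following properties, where we identify each lattice with $\Z^c$ through its basis.
\begin{enumerate}
\item[(a)] The set $\F(L)$ is finite and constant.
\item[(b)] Each $\deg F$ is a linear form in the matrix entries.
\item[(c)] Distinct members of $\F(L)$ have distinct degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a matrix in general position whose $mc$ entries are linearly independent over $\Q$. Almost every matrix has these properties. On a small neighborhood, Proposition \ref{prop:main} bounds $D(L)$ uniformly. So every cell containing $0$ lies in a fixed finite set $U\subset\Z^c$. The subsets of $U$ have bounded degree. Hence there is a finite set $U'\supset U$ containing every lattice point below $w_F$, for every $F$ with $0\in F\subset U$.

Whether such an $F$ is a cell, and which of its points maximizes each coordinate, depend only on the signs of the numbers
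\[
r_i\cdot(u-u')\qquad(1\le i\le n,\quad u,u'\in U',\quad u\ne u').
\]
At our matrix these numbers are all nonzero, by linear independence. Their signs are therefore constant on a smaller neighborhood, which proves (a).

Let $F$ be a cell, and let $u_i\in F$ be the unique point maximizing the $i$-th coordinate. Then $F=\{u_1,\dots,u_n\}$, since any other point of $F$ would be strictly below $w_F$. Moreover
\[
\deg F=\sum_{i=1}^nr_i\cdot u_i=\sum_{i=1}^mr_i\cdot(u_i-u_n),
\]
which proves (b). The integer coefficients of this form determine $F$ up to translation. By linear independence, distinct classes have distinct degrees at our matrix, and hence nearby.
\end{proof}

Let $\mathcal U$ be the open set of lattices arising from these neighborhoods. It has full measure. For $L$ in general position, define
\begin{equation}\label{eq:xi}
\xi(L)=\frac{D(L)}{V(L)^{1/c}},\qquad
\Phi_L(s)=\frac1{m!}\sum_{F\in\F(L)}(-1)^{|F|-1}\max\Bigl(0,\;s-\frac{\deg F}{V(L)^{1/c}}\Bigr)^{m}.
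\end{equation}
Both are invariant under dilation and continuous on $\mathcal U$. The limits in our theorems are $\xi=\xi(\mathbf L)$ and $\Phi=\Phi_{\mathbf L}$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Proposition \ref{prop:equi}, $V(A)\to\infty$ in probability, and $X^{-1/c}L_A\in\mathcal U$ with probability tending to $1$. In that event, Lemma \ref{lem:stable}(c) and Corollary \ref{cor:D} give
\begin{equation}\label{eq:NequalsD}
N(A)=N^*(A)=\max(0,D(L_A)-n+1).
\end{equation}
The continuous mapping theorem now shows that $N(A)/V^{1/c}\to\xi(\mathbf L)$ in distribution. By Lemma \ref{lem:lower}, the limit is almost surely bounded below by a positive constant.

It remains to rule out atoms. Near a point of $\mathcal U$, the function $D$ is a linear form in the matrix entries, and this form is nonzero by the lower bound just proved. A triangulation of a point set in general position survives small perturbations. So $V$ is locally a signed sum of maximal minors, and has degree at most one in each entry. Since $c\ge2$, the polynomial $D^c-\tau^cV$ is nonzero for every $\tau$. Hence $\{\xi=\tau\}$ is a null set.
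\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We may assume that $X^{-1/c}L_A\in\mathcal U$. Put $T=V^{1/c}$ and $\delta_F=(\deg F)/T$. The number of classes $F$ is locally constant on $\mathcal U$, and the $\delta_F$ are continuous there, so all these quantities are bounded in probability. By \eqref{eq:exact},
\[
T^{-m}\bigl|\lfloor sT\rfloor A\bigr|-\Phi_{L_A}(s)\longrightarrow0
\]
in probability. Formula \eqref{eq:exact} for large $h$ also gives
\[
T^{-m}p_A(sT)=\frac1{m!}\sum_F(-1)^{|F|-1}\prod_{k=1}^m\Bigl(s-\delta_F+\frac kT\Bigr).
\]
The coefficients of this polynomial in $s$ differ by $o(1)$, in probability, from those of $\frac1{m!}\sum_F(-1)^{|F|-1}(s-\delta_F)^m$. The latter polynomial equals $\Phi_{L_A}(s)$ for $s\ge\xi(L_A)$. On the left, the degree is $d$, and the coefficient of $s^{d-j}$ is $\kappa_j(A)/V^{1+j/c}$. The continuous mapping theorem gives the stated convergence. By Lemma \ref{lem:stable}(c), exactly one term of $\Phi$ switches on at $\xi$, so $\xi$ is the last breakpoint.
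\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
By \eqref{eq:NequalsD}, both $N(A)/X^{1/c}$ and $N^*(A)/X^{1/c}$ converge in distribution on $\G(X)$ to $D(\mathbf L)$. For $s<c/(c-1)$, the upper bound in Theorem \ref{thm:tail} makes their $s$-th powers uniformly integrable. This proves the first claim.

For $c\ge3$, take $H=\tau X^{1/c}$ in Theorem \ref{thm:tail} and let $X\to\infty$. We get $\mathbb P(D(\mathbf L)\ge\tau)\asymp\tau^{-c/(c-1)}$. Since $\mu$ is homogeneous under dilation, $\xi(\mathbf L)$ is independent of $V(\mathbf L)\le1$. Therefore
\[
\mathbb P\bigl(D(\mathbf L)\ge\tau\bigr)\le\mathbb P(\xi\ge\tau)\le\frac{\mathbb P\bigl(D(\mathbf L)\ge\tau/2\bigr)}{\mathbb P\bigl(V(\mathbf L)\ge2^{-c}\bigr)},
\]
and the second claim follows.
\end{proof}

\section{Conclusions: toric varieties and open questions}\label{sec:end}

For almost every set of fixed size, the phase transition is exactly $D(L_A)-n+1$. We have bounded this invariant for every set in general position, found its limit law, and counted the sets whose transition is late. The same results apply to the projective toric variety defined by $A$, which has degree $V$ and codimension $c$. Let $\operatorname{reg}(A)$ be the Castelnuovo--Mumford regularity of its homogeneous coordinate ring, over any field.

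\begin{cor}
The convergence in Theorem \ref{thm:limit}, and the bounds in Theorems \ref{thm:tail} and \ref{thm:effective}, hold with $\operatorname{reg}(A)$ in place of $N(A)$ and $N^*(A)$.
\end{cor}

\begin{proof}
The Betti numbers in multidegree $\pi(w)\in\C_A$ are the ranks of the reduced homology groups of the complex $\{I:\pi(w-\sum_{i\in I}e_i)\in\C_A\}$ \cite[Theorem 9.2]{MiS}. Put $F=\{x\in L_A:x\le w\}$. By \eqref{eq:member}, this complex is a cone if $w_F\ne w$. It is a full simplex if $w_F=w$ and $F$ is not a cell. So every Betti degree is at most $D(L_A)$. Since $K_A$ is the alternating generating function of the Betti numbers, and the resolution has length at most $n$,
\[
\deg_tK_A-n\le\operatorname{reg}(A)\le D(L_A).
\]
Our upper bounds were bounds on $D(L_A)$, and our lower bound was a bound on $\deg_tK_A-n$. Finally, $\deg_tK_A=D(L_A)$ when $X^{-1/c}L_A\in\mathcal U$.
\end{proof}

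We have not proved the worst-case conjectures of \cite{CG,GSmW}, nor the toric Eisenbud--Goto conjecture. Theorem \ref{thm:effective} does limit where a counterexample in general position could lie: if $N^*(A)\ge V/2$, then some simplex has $\rho_S+c\ge V_S/(8c^3)$. We close with three other problems.
\begin{itemize}
\item The lower bound in Theorem \ref{thm:tail} concerns $N^*$. It passes to $N$ when $H/X^{1/c}$ is fixed, by \eqref{eq:NequalsD}. To obtain it for $N$ throughout the range, one must rule out cancellation in $K_A(1,t)$ for a positive proportion of the sets we constructed.
\item When $c=2$, all dyadic ranges of $V_B$ between $E^2$ and $X$ contribute equally to our upper bound. We expect that the resulting logarithm is necessary, but have not proved this.
\item Our limit laws keep $n$ fixed. It would be interesting to locate the typical transition when $n$ grows with the volume, since points very close to the boundary are then no longer rare.
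\end{itemize}

\end{document}
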